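\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\T}{\mathbb T^d}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[An elementary proof of the ball covering criterion]
{The higher-dimensional Shepp criterion: an elementary proof by a two-set
inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Zhou's criterion for covering the
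$d$-dimensional torus by random balls.  Balls with independent uniform centers
and radii $r_n\downarrow0$ almost surely cover every point infinitely often
exactly when $\int\e^H\dd m=\infty$, where
$H(z)=\sum_n m(B(0,r_n)\cap B(z,r_n))$.  The main step extends the usual
formula for the probability that two points are uncovered to an inequality for
two arbitrary compact sets.  Applied to two subcubes of a dyadic cube, it gives
a scalar recursion that telescopes.  It follows that, for finitely many small
balls, the second-moment lower bound for the probability of noncovering is
sharp up to a constant depending only on $d$.  The proof uses no Poisson
process, positive association theorem, or population model.
\end{abstract}

\maketitle

\section{Introduction}

Why does a second-moment computation decide whether random balls cover a
torus?  The covering problem on the circle goes back to Dvoretzky
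\cite{Dvoretzky1956}.  Billard \cite{Billard1965} used second moments to obtain
a necessary condition for covering, and Shepp \cite{Shepp1972} found the
necessary and sufficient one; see \cite{Kahane1985} for an account.  Kahane
\cite{Kahane1990} extended the solution to compact subsets of the circle, and
Anttila and Myllyoja \cite{AnttilaMyllyoja2026} to arbitrary distributions of
the centers on the line.

In higher dimensions, early results are due to Hoffmann-J\o rgensen
\cite{HoffmannJorgensen1973}, El H\'elou \cite{ElHelou1978} and Janson
\cite{Janson1986}, and Kahane \cite{Kahane1990} settled the case of homothetic
simplexes.  The case of balls was solved only recently, by Zhou
\cite{Zhou2026}.  Let $X_1,X_2,\ldots$ be independent with the Haar
distribution $m$ on $\T$, and let $r_n\downarrow0$.  Zhou's theorem states that
\[
 \Pp\Bigl(\limsup_nB(X_n,r_n)=\T\Bigr)=1
 \quad\Longleftrightarrow\quad
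 \int_{\T}\exp\Bigl(\sum_{n\ge1}m\bigl(B(0,r_n)\cap B(z,r_n)\bigr)\Bigr)
 \dd m(z)=\infty .
\]
We prove this theorem in full, from first principles.

The hard implication is that divergence forces covering.  The proof in
\cite{Zhou2026}, the only earlier one known to us, passes to a Poisson model
and reveals the balls in blocks adapted to a sequence of effective scales.  It
follows the uncovered pieces of dyadic cells as a population of compact sets,
proves an extinction theorem for populations driven by positively associated
noise, and finally returns to the original model by a coupling.

We work directly with the first $N$ balls and keep track of one number per
scale, the probability $a_k$ that a cube of side $2^{-k}$ is not covered.  In
this model, the events that two sets are not covered can be negatively
correlated.  Nevertheless, the ratio of their joint probability to the product
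of their probabilities has an explicit lower bound, of the same form as the
exact ratio for two points (Lemma~\ref{lem:two-set}).  Using this bound for a
single pair of subcubes improves the union bound $a_k\le2^da_{k+1}$ to
\begin{equation}\label{eq:intro-recursion}
 a_k\le2^da_{k+1}-\Theta_ka_{k+1}^2 ,
\end{equation}
where $\Theta_k$ is an explicit product over the balls.  Taking reciprocals and
summing gives $1/a_0\ge4^{-d}\sum_k2^{-kd}\Theta_k$, and this series dominates
the normalized second moment of the uncovered volume, up to a constant.

Several ingredients are borrowed.  Telescoping the reciprocals in a quadratic
recursion is classical for branching processes in varying environments
\cite{Agresti1975}.  Our two-sided estimate is modeled on Lyons' theorem for
percolation on trees \cite{Lyons1992,Marchal1998}; for capacity criteria for
other random sets, see \cite{Capacity}.  Dyadic cells, a reciprocal
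telescoping, and the two volume estimates in Lemma~\ref{lem:overlap} also occur
in \cite{Zhou2026}.  The proof of Lemma~\ref{lem:two-set} exchanges one ball at
a time, as in Lindeberg's method \cite{Lindeberg1922} and the usual inductive
proof of Harris' inequality \cite{Harris1960}.  Necessity is Billard's
argument, as it is in \cite{Zhou2026}.  Our contribution is the two-set
inequality and its use in \eqref{eq:intro-recursion}.  No result of the cited
papers is assumed.

Section~\ref{sec:model} fixes notation and states the criterion together with
its finite version.  Section~\ref{sec:analytic} contains two deterministic
estimates.  The two-set inequality is proved in Section~\ref{sec:two-set} and
applied to cubes in Section~\ref{sec:dyadic}.  Section~\ref{sec:second-moment}
gives the reverse bound, and Section~\ref{sec:proof} lets $N$ tend to infinity.

\section{Model and main result}\label{sec:model}

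Let $d\ge1$, and give $\T:=(\R/\mathbb Z)^d$ its normalized Haar measure $m$
and the quotient Euclidean metric.  Write $|z|$ for the distance from $z$ to
$0$, and $B(x,r)$ for the open ball.  Let $X_1,X_2,\ldots$ be independent with
law $m$, let $r_1\ge r_2\ge\cdots>0$ tend to zero, and put
\begin{gather*}
 B_n:=B(X_n,r_n),\qquad
 E_r:=\bigcap_{s\ge1}\bigcup_{n\ge s}B_n,\qquad
 v_n:=m(B(0,r_n)),\\
 u_n(z):=m\bigl(B(0,r_n)\cap B(z,r_n)\bigr),\qquad
 H(z):=\sum_{n\ge1}u_n(z).
\end{gather*}

\begin{theorem}[Main criterion; Zhou \cite{Zhou2026}]\label{thm:main}
If $\int_{\T}\e^H\dd m=\infty$, then $\Pp(E_r=\T)=1$.  Otherwise
$\Pp(E_r=\T)=0$.
\end{theorem}

Discarding finitely many balls leaves $E_r$ unchanged and alters $H$ by a
bounded function.  We may therefore assume from now on that
\begin{equation}\label{eq:small}
 r_n<\tfrac14,\qquad v_n\le2^{-d-1}\qquad(n\ge1).
\end{equation}
For $0\le t\le v_n$, define the positive increasing function
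\begin{equation}\label{eq:theta}
 \theta_n(t):=\frac{1-2v_n+t}{(1-v_n)^2}=1+\frac{t-v_n^2}{(1-v_n)^2},
\end{equation}
and, for $N\ge1$, set
\[
 F_N:=\T\setminus\bigcup_{n\le N}B_n,\qquad
 K_N(z):=\prod_{n\le N}\theta_n(u_n(z)),\qquad
 I_N:=\int_{\T}K_N\dd m .
\]
We deduce Theorem~\ref{thm:main} from the following estimate.

\begin{theorem}[Finite criterion]\label{thm:finite}
Under \eqref{eq:small}, for every $N\ge1$,
\[
 \frac1{I_N}\le\Pp(F_N\ne\varnothing)\le\frac{(16d^{3/2})^d}{I_N}.
\]
\end{theorem}

The configurations of centers for which finitely many open balls cover a given
compact set form an open set, so all the events below are measurable.

\section{Analytic comparisons}\label{sec:analytic}

This section compares the overlap $u_n$ with the probability that one ball
contains a whole cube, and the integrals $I_N$ with the integral of $\e^H$.

For $k\ge0$, a \emph{$k$-cube} is the image in $\T$ of a translate of
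$[0,2^{-k}]^d$.  In particular, $\T$ is a $0$-cube.  Put
\[
 w_{n,k}:=\Pp(Q\subseteq B_n),\qquad \rho_k:=d^{3/2}2^{-k},
\]
where $Q$ is a $k$-cube.  By translation invariance, the choice of $Q$ does not
matter.

\begin{lemma}[Overlap and containment]\label{lem:overlap}
If $|z|\ge\rho_k$, then $u_n(z)\le w_{n,k}$ for every $n$.
\end{lemma}

\begin{proof}
We show that
\begin{equation}\label{eq:cone}
 u_n(z)\le v_n\Bigl(1-\frac{|z|}{2r_n}\Bigr)_+
 \le v_n\Bigl(1-\frac{\rho_k}{2r_n}\Bigr)_+\le w_{n,k}.
\end{equation}
If $|z|\ge2r_n$, then $u_n(z)=0$.  Otherwise, since $r_n<1/4$, exactly one lift
$\tilde z\in\R^d$ of $z$ has length less than $2r_n$.  Then $u_n(z)$ is the
volume of $D\cap(D+\tilde z)$, where $D\subseteq\R^d$ is a ball of radius
$r_n$.  A line parallel to $\tilde z$ that meets $D$ in a chord of length
$\ell\le2r_n$ meets $D\cap(D+\tilde z)$ in length
\[
 (\ell-|z|)_+\le\ell\Bigl(1-\frac{|z|}{2r_n}\Bigr).
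\]
Integration over these lines gives the first inequality in \eqref{eq:cone}.
The second is the hypothesis.

A $k$-cube $Q$ lies within distance $\delta:=\sqrt d\,2^{-k-1}$ of its center.
Hence $Q\subseteq B_n$ whenever $X_n$ is at distance less than $r_n-\delta$
from that center.  By Bernoulli's inequality,
\[
 w_{n,k}\ge v_n(1-\delta/r_n)_+^d\ge v_n(1-d\delta/r_n)_+ ,
\]
and $d\delta=\rho_k/2$.
\end{proof}

\begin{lemma}[Product and exponential]\label{lem:product}
\[
 \sup_NI_N<\infty\quad\Longleftrightarrow\quad\int_{\T}\e^H\dd m<\infty .
\]
\end{lemma}

\begin{proof}
We have $0\le-\log(1-x)-x\le x^2$ for $0\le x\le1/2$.  Taking $x=2v_n-t$ and
$x=v_n$ gives
\[
 |\log\theta_n(t)-t|\le4v_n^2\qquad(0\le t\le v_n).
\]
Thus, if $V:=\sum_nv_n^2$ is finite, then
$|\log K_N-\sum_{n\le N}u_n|\le4V$, and the equivalence follows by monotone
convergence.  It remains to check that each of the two conditions implies
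$V<\infty$.

For the condition on $H$, Fubini's theorem gives $\int u_n\dd m=v_n^2$, so
$V=\int H\dd m\le\int\e^H\dd m$.

For the condition on $I_N$, let $|z|<r_N$ and $n\le N$.  The set
$B(0,r_n)\cap B(z,r_n)$ contains the ball of radius $r_n/2$ about the midpoint
of $0$ and $z$, so $u_n(z)\ge2^{-d}v_n$.  With $c:=2^{-d-1}$,
\eqref{eq:small} and \eqref{eq:theta} give
$\theta_n(u_n(z))\ge1+cv_n\ge1+cv_N$.  Integrating over $B(0,r_N)$,
\[
 I_N\ge v_N(1+cv_N)^N\ge\binom N2c^2v_N^3 .
\]
If $(I_N)_N$ is bounded, then $v_N=O(N^{-2/3})$, and so $V<\infty$.
\end{proof}

\section{A correlation inequality for two sets}\label{sec:two-set}

Fix $N$.  For a compact set $A\subseteq\T$, let
\[
 U(A):=\{A\cap F_N\ne\varnothing\}
\]
be the event that the first $N$ balls fail to cover $A$.  We first prove the
inequality below for one ball.  It then passes to $N$ balls, because removing
some of the balls from $A$ and $A'$ leaves two compact subsets of the same
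set~$Q$.

\begin{lemma}[Two-set inequality]\label{lem:two-set}
Let $Q\subseteq\T$ be nonempty and compact, and put $w_n:=\Pp(Q\subseteq B_n)$.
For all compact $A,A'\subseteq Q$,
\[
 \Pp\bigl(U(A)\cap U(A')\bigr)
 \ge\Bigl(\prod_{n\le N}\theta_n(w_n)\Bigr)\Pp(U(A))\,\Pp(U(A')).
\]
\end{lemma}

\begin{proof}
We claim that, for every $j$ and all compact $R,R'\subseteq Q$,
\begin{equation}\label{eq:one-ball}
 \Pp(R\not\subseteq B_j,\ R'\not\subseteq B_j)
 \ge\theta_j(w_j)\,\Pp(R\not\subseteq B_j)\,\Pp(R'\not\subseteq B_j).
\end{equation}
Both sides vanish if $R$ or $R'$ is empty.  Otherwise, each of these sets
contains a point and is contained in $Q$, so
\[
 \alpha:=\Pp(R\subseteq B_j)\in[w_j,v_j],\qquad
 \beta:=\Pp(R'\subseteq B_j)\in[w_j,v_j].
\]
Also $\Pp(R\cup R'\subseteq B_j)\ge w_j$.  By inclusion--exclusion, the left
side of \eqref{eq:one-ball} is at least $1-\alpha-\beta+w_j$.  The ratio
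\[
 \frac{1-\alpha-\beta+w_j}{(1-\alpha)(1-\beta)}
 =\frac1{1-\beta}\Bigl(1-\frac{\beta-w_j}{1-\alpha}\Bigr)
\]
is nonincreasing in $\alpha$ on the square $[w_j,v_j]^2$ and, by symmetry, also
in $\beta$.  Its minimum there is its value at $\alpha=\beta=v_j$, which is
$\theta_j(w_j)$.  This proves \eqref{eq:one-ball}.

Now let $(B_n')_{n\le N}$ be an independent copy of $(B_n)_{n\le N}$.  In what
follows, $n$ ranges over $\{1,\ldots,N\}$.  For $0\le j\le N$, put
\[
 P_j:=\Pp\Bigl(A\not\subseteq\bigcup_nB_n,\quad
 A'\not\subseteq\bigcup_{n\le j}B_n\cup\bigcup_{n>j}B_n'\Bigr).
\]
Then $P_0=\Pp(U(A))\Pp(U(A'))$ and $P_N=\Pp(U(A)\cap U(A'))$.  Given $j\ge1$,
condition on all the balls other than $B_j$ and $B_j'$.  This fixes the compact
sets
\[
 R:=A\setminus\bigcup_{n\ne j}B_n,\qquad
 R':=A'\setminus\Bigl(\bigcup_{n<j}B_n\cup\bigcup_{n>j}B_n'\Bigr).
\]
The events defining $P_j$ and $P_{j-1}$ are, respectively,
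\[
 \{R\not\subseteq B_j,\ R'\not\subseteq B_j\}
 \qquad\text{and}\qquad
 \{R\not\subseteq B_j,\ R'\not\subseteq B_j'\}.
\]
The conditional probability of the second is the product of the two
probabilities on the right of \eqref{eq:one-ball}.  Taking expectations in
\eqref{eq:one-ball} therefore gives $P_j\ge\theta_j(w_j)P_{j-1}$.  Iterating
over $j=1,\ldots,N$ proves the lemma.
\end{proof}

\section{Application to dyadic cubes}\label{sec:dyadic}

We now prove the upper bound in Theorem~\ref{thm:finite}.  With $N$ still
fixed and $Q$ any $k$-cube, put
\[
 a_k:=\Pp(U(Q)),\qquad \Theta_k:=\prod_{n\le N}\theta_n(w_{n,k}).
\]
Thus $a_0=\Pp(F_N\ne\varnothing)$.  Each $a_k$ is positive, since a given point
is uncovered with probability $\prod_{n\le N}(1-v_n)>0$.

\begin{proposition}[Upper bound]\label{prop:upper}
\[
 \Pp(F_N\ne\varnothing)\le\frac{(16d^{3/2})^d}{I_N}.
\]
\end{proposition}

\begin{proof}
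Split a $k$-cube $Q$ into $2^d$ cubes of half the side, and let $A,A'$ be two
of them.  By Lemma~\ref{lem:two-set},
\[
 \Pp\bigl(U(A)\cup U(A')\bigr)\le2a_{k+1}-\Theta_ka_{k+1}^2 .
\]
A union bound over the other $2^d-2$ subcubes gives
\[
 a_k\le2^da_{k+1}-\Theta_ka_{k+1}^2 .
\]
In terms of $b_k:=2^{kd}a_k$, this reads
$b_{k+1}-b_k\ge2^{-(k+2)d}\Theta_kb_{k+1}^2$.  In particular
$0<b_k\le b_{k+1}$, and
\[
 \frac1{b_k}-\frac1{b_{k+1}}
 \ge\frac{b_{k+1}-b_k}{b_{k+1}^2}
 \ge2^{-(k+2)d}\Theta_k .
\]
Summing over $k$,
\begin{equation}\label{eq:telescope}
 \sum_{k\ge0}2^{-kd}\Theta_k\le\frac{4^d}{a_0}.
\end{equation}

The shells $\{z:\rho_k\le|z|<2\rho_k\}$, $k\ge0$, cover $\T\setminus\{0\}$, and
the $k$th has measure at most $(4\rho_k)^d$.  On that shell $K_N\le\Theta_k$,
by Lemma~\ref{lem:overlap} and the monotonicity of $\theta_n$.  Hence, by
\eqref{eq:telescope},
\[
 I_N\le(4d^{3/2})^d\sum_{k\ge0}2^{-kd}\Theta_k
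 \le\frac{(16d^{3/2})^d}{a_0}.\qedhere
\]
\end{proof}

\section{The second-moment bound}\label{sec:second-moment}

The lower bound in Theorem~\ref{thm:finite} is Billard's computation for the
uncovered volume.

\begin{proposition}[Lower bound]\label{prop:lower}
\[
 \Pp(F_N\ne\varnothing)\ge\frac1{I_N}.
\]
\end{proposition}

\begin{proof}
Let $Y:=m(F_N)$.  The ball $B_n$ misses a given point with probability $1-v_n$,
and it misses both $x$ and $y$ with probability $1-2v_n+u_n(y-x)$.  By
independence and Fubini's theorem,
\[
 \Ee Y=\prod_{n\le N}(1-v_n),\qquad
 \Ee Y^2=\int_{\T}\prod_{n\le N}\bigl(1-2v_n+u_n(z)\bigr)\dd m(z)
 =(\Ee Y)^2I_N .
\]
The Cauchy--Schwarz inequality gives
$\Pp(Y>0)\ge(\Ee Y)^2/\Ee Y^2=1/I_N$.
\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower} together prove
Theorem~\ref{thm:finite}.

\section{Proof of the main criterion}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
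Let $\Omega_s$ be the event $\bigcup_{n\ge s}B_n=\T$, so that
$\{E_r=\T\}=\bigcap_s\Omega_s$.  The sets $F_N$ are compact and decreasing.
Hence $\Omega_1$ fails exactly when every $F_N$ is nonempty, and
\[
 1-\Pp(\Omega_1)=\inf_N\Pp(F_N\ne\varnothing).
\]
By Theorem~\ref{thm:finite} and Lemma~\ref{lem:product},
\[
 \Pp(\Omega_1)=1
 \quad\Longleftrightarrow\quad
 \sup_NI_N=\infty
 \quad\Longleftrightarrow\quad
 \int_{\T}\e^H\dd m=\infty .
\]
The same argument applies to each tail $(r_n)_{n\ge s}$, whose overlap sum
differs from $H$ by a bounded function.

If the integral diverges, then $\Pp(\Omega_s)=1$ for every $s$, and so
$\Pp(E_r=\T)=1$.  If it converges, then $\Pp(E_r=\T)\le\Pp(\Omega_1)<1$.  Since
the events $\Omega_s$ decrease, their intersection is a tail event for
$(X_n)_n$, and Kolmogorov's zero--one law gives $\Pp(E_r=\T)=0$.
\end{proof}

\begin{remark}[Covering by cubes]
No formula for the volume of a Euclidean lens was needed.  If all distances and
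chord lengths are measured in the maximum norm, every step above remains valid
with the same constants.  Theorems~\ref{thm:main} and~\ref{thm:finite}
therefore also hold for open axis-parallel cubes, with $u_n$ the overlap of two
such cubes.
\end{remark}

\section{AI-use disclosure}

This paper was written by an AI system.  Its proofs have not been checked in a
proof assistant.

\end{document}
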